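# A Kontsevich formula with cross-ratio conditions for every toric variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldner counted rational curves in toric surfaces with point and cross-ratio conditions by a lattice path algorithm. Kontsevich-type recursions for these numbers were later found for the plane and for Hirzebruch surfaces. We prove a single recursion that holds for every toric variety of every dimension, with arbitrary contact orders and arbitrary cross-ratio conditions. Its only initial datum is the classical intersection product. For any fixed toric surface and number of cross-ratios, it gives an algorithm that is polynomial in the degree. When the cross-ratios fix the domain curve, we prove a closed formula in all dimensions.

## 1. Results

### 1.1 The numbers

Let $N=\mathbb Z^r$ and $T=N\otimes\mathbb C^*$. Let $\Delta=(v_1,\dots,v_m)$ be nonzero vectors in $N$ with sum zero. A *rational curve of degree $\Delta$ with $n$ interior marks* is a $\mathbb P^1$ with $m+n$ distinct labelled points $x_a$, together with a rational map to $T$ of the form
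$$f(x)=c\prod_{j=1}^m(x-x_j)^{v_j},\qquad c\in T.$$
In a toric variety whose fan contains the rays through the $v_j$, these are the rational curves meeting the boundary with contact orders $\Delta$.

Let $\Lambda$ be a list of $l$ four-element sets of labels. Boundary and interior labels are both allowed. Assume $n\ge1$, $m+n\ge 3$ and $m+n-3+r=rn+l$. Let $\mathcal N(\Delta,n,\Lambda)$ be the number of such curves that send the interior marks to $n$ general points and have general prescribed cross-ratios at the members of $\Lambda$.

### 1.2 Previous work

Tyomkin [Ty] proved that $\mathcal N$ is a weighted count of tropical curves. Goldner's main theorem [G1] computes it for $r=2$ by an algorithm that runs through exponentially many lattice paths. The best later results known to me are these.

* **Recursions.** Goldner [G2] proved a Kontsevich formula with several cross-ratios of interior marks for $\mathbb P^2$. Ebrahimian [E] proved one for Hirzebruch surfaces. Rau's earlier tropical WDVV equations [Ra] hold in any dimension, but under extra assumptions.
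* **Higher dimension.** Goldner [G3] gave floor diagrams for space curves. Ranganathan and Urundolil Kumaran [RU] reduce all logarithmic invariants of toric varieties, in principle, to tautological integrals.
* **Fixed domain.** Closed formulas are known for Hirzebruch surfaces (Cela and Iribar López [CIL]) and for the bundles $\mathbb P(\mathcal O^s\oplus\mathcal O(-a))$ over projective space (Lian and Sakran [LS]). For the plane blown up at two points, [LS] disproves the formula conjectured in [CIL] but does not determine the numbers in general.
* **Splitting.** Holmes and Spelier [HS] glue logarithmic curves by giving their legs finite lengths. Herr, Holmes and Spelier [HHS] prove general splitting theorems for the resulting invariants.

### 1.3 New results

Let $R$ be the ring of tropical fan cycles in $N_{\mathbb R}$ with rational weights, graded by codimension. By [FS], it is the direct limit of the rings $A^*(X)_{\mathbb Q}$ over the smooth projective toric compactifications $X$ of $T$. In particular it is generated by $R^1$. Write $\mathrm{pt}\in R^r$ for the origin and $\int$ for the coefficient of $\mathrm{pt}$.

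A rational piecewise linear function $\varphi$ on $N_{\mathbb R}$ defines the class $H=\sum_\rho\varphi(n_\rho)X_\rho\in R^1$, where $X_\rho$ is the toric divisor with primitive vector $n_\rho$. Every class in $R^1$ arises in this way.

For a lattice vector $w$, let $[\![w]\!]$ be the ray through $w$, weighted by the lattice length of $w$. Put $[\![0]\!]=0$. For $v\in N$, let $G_v$ be the tropical cycle in $N_{\mathbb R}^3$ consisting of the points $(u,u+w,u+w')$, where $u$ is arbitrary and $(w,w')$ runs over the balanced curve
$$[\![(v,0)]\!]+[\![(0,v)]\!]-[\![(v,v)]\!].$$
With $p$ the first projection, define
$$b_v(\gamma,\gamma')=p_*\big(G_v\cdot(N_{\mathbb R}\times\gamma\times\gamma')\big)\in R .$$

Let $\mathcal F=R\otimes\mathbb Q[N]$, the commutative algebra spanned by the elements $\gamma z^v$. For $\varphi$ and $H$ as above, define an operator $D=D_\varphi$ on $\mathcal F$ by
$$D(\gamma z^v)=\big(\varphi(v)\gamma-b_v(H,\gamma)\big)z^v .$$
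For a multilinear operation $M$ on $\mathcal F$, put
$$\nabla M(\alpha_1,\dots,\alpha_j)=\sum_{i=1}^j M(\alpha_1,\dots,D\alpha_i,\dots,\alpha_j)-D\,M(\alpha_1,\dots,\alpha_j).$$
Write $\alpha_A=(\alpha_a)_{a\in A}$ and $[k]=\{1,\dots,k\}$.

**Theorem A.** *There are multilinear operations $M_\Lambda:\mathcal F^k\to\mathcal F$, for $k\ge2$ and $\Lambda$ a list of four-element subsets of $\{0,\dots,k\}$, such that*
$$M_\Lambda(z^{v_1},\dots,z^{v_m},\underbrace{\mathrm{pt},\dots,\mathrm{pt}}_{n-1})=\mathcal N(\Delta,n,\Lambda)\cdot 1 .$$
*Here one interior mark has the label $0$. The operation $M=M_\emptyset$ is symmetric. The following rules determine all the $M_\Lambda$ in finitely many steps.*

**(A1)** *$M(\alpha_1,\alpha_2)=\alpha_1\alpha_2$, and $M(z^{w_1},\dots,z^{w_k})=0$ for $k\ge3$.*

**(A2)** *For every $\varphi$, with class $H$,*
$$\begin{aligned}M(H\alpha_1,\alpha_2,\dots,\alpha_k)={}&H\,M(\alpha_1,\dots,\alpha_k)+\sum_{\{1,2\}\subset A\subsetneq[k]}\nabla M\big(M(\alpha_A),\alpha_{[k]\setminus A}\big)\\&-\sum_{\substack{A\subset[k],\ |A|\ge2\\ 1\in A,\ 2\notin A}}M\big(\nabla M(\alpha_A),\alpha_{[k]\setminus A}\big).\end{aligned}$$

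**(A3)** *If $\lambda=\{a,b,c,d\}$ is a member of $\Lambda$, then*
$$M_\Lambda(\alpha_1,\dots,\alpha_k)=\sum_A M_{\Lambda/A}\big(M_{\Lambda|A}(\alpha_A),\alpha_{[k]\setminus A}\big).$$
*The sum is over the sets $A\subset[k]$ such that $A\cap\lambda$ is $\{a,b\}$ or $\{c,d\}$, and no other member of $\Lambda$ has exactly two elements in $A$. The list $\Lambda|A$ consists of the members with at least three elements in $A$, an element outside $A$ being renamed $0$. The list $\Lambda/A$ consists of the members with at most one element in $A$, that element being replaced by the label of the new input.*

**Theorem B.** *Let $r=2$. Suppose that the distinct vectors of $\Delta$ occur with multiplicities $d_1,\dots,d_g$, and put $P=\prod_i(d_i+1)$. Then $\mathcal N(\Delta,n,\Lambda)$ can be computed with at most $c(l)P^{C}$ arithmetic operations and comparisons in $\mathbb Q$. Here $C$ is an absolute constant and $c(l)$ depends only on $l$.*

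For the $d$-th dilate of any fixed lattice polygon, $P=O(d^g)$. So for fixed $l$ the numbers of [G1] are computable in a number of steps polynomial in $d$.

For the last theorem, let $\Delta$ span $N_{\mathbb R}$, let $n\ge3$ and let $m=r(n-1)$. Prescribe the cross-ratio of each further interior mark with the first three. The resulting count is the *logarithmic Tevelev degree* $\operatorname{Tev}(\Delta)$, with labelled boundary points as in [LS].

Call $B\subset[m]$ a *basis* if $v_B$ is a basis of $N_{\mathbb R}$. Choose a complete simplicial fan $\Sigma$ such that $\operatorname{cone}(v_B)$ is a union of cones of $\Sigma$ for every basis $B$. For a maximal cone $\sigma=\{\xi_1,\dots,\xi_r\ge0\}$ put
$$W_\sigma(t)=\sum_{\substack{B\text{ basis}\\ \sigma\subset\operatorname{cone}(v_B)}}|\det v_B|\prod_{j\in B}t_j,\qquad E_\sigma(u)=\frac{|\det(\xi_1,\dots,\xi_r)|}{\xi_1(u)\cdots\xi_r(u)} .$$

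**Theorem C.** *The sum*
$$\sum_{\sigma}W_\sigma(t)^n\,E_\sigma(t_1v_1+\dots+t_mv_m)$$
*over the maximal cones of $\Sigma$ is a polynomial. Its coefficient of $t_1\cdots t_m$ is $\operatorname{Tev}(\Delta)$.*

Theorem A computes all the numbers of [G1], and their analogues in every dimension. It has none of the restrictions on the target in [G2, E]. To my knowledge Theorems A and B are new for general toric targets even when $l=0$. Theorem C solves the genus zero problem of [CIL, LS] for all toric varieties. Unlike the lattice path algorithm, our recursion has signs and does not list the curves.

**Method.** When a cross-ratio degenerates, the tropical curve may break along an edge of nonzero slope. To handle this, we allow an incidence condition at a finite point of every end. This is the idea of finite legs from [HS]. Proposition 2 below is a numerical toric analogue of the splitting in [HHS]; we prove it directly and do not claim the principle as new. The new ingredient is the divisor equation with the operator $D$ (Proposition 4). It makes the reconstruction argument of Kontsevich and Manin [KM] close up.

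## 2. Tropical tools

A *weighted fan* of dimension $k$ is a finite $\mathbb Q$-linear combination of $k$-dimensional rational cones, modulo subdivision. The balanced ones are the tropical cycles. A lattice map pushes a cone forward to its image multiplied by the lattice index, or to $0$ if the dimension drops. Push-forward is functorial and preserves cycles.

Let $C\boxplus C'$ be the push-forward of $C\times C'$ under addition. Weighted fans form a commutative ring under $\boxplus$, with unit $\{0\}$, and push-forwards are ring homomorphisms. Since $[\![w]\!]\boxplus[\![w]\!]=0$, in this ring we have
$$(1+\delta[\![w]\!])(1+\delta'[\![w]\!])=1+(\delta+\delta')[\![w]\!]\tag{1}$$
for any commuting coefficients $\delta,\delta'$.

We use the following standard results.

**(T1)** The intersection product of tropical cycles satisfies the projection formula. It can be computed by intersecting generic translates and passing to the recession fan. Passing to the recession fan commutes with push-forward [AR, AHR, FS].

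**(T2)** If $Z$ is a subvariety of a torus and $\gamma$ is a class on a smooth projective toric compactification, then $\deg(\gamma\cap[\overline Z])=\int\gamma\cdot\operatorname{trop}Z$ [MS, §6.7].

**(T3)** For a homomorphism $h$ of tori, $h_*\operatorname{trop}Z=\deg(h|_Z)\operatorname{trop}\overline{h(Z)}$. The degree is read as $0$ if the dimension drops [ST].

**(T4)** The space $\overline M_{0,L}$ is a tropical compactification of $M_{0,L}$ in its intrinsic torus. Its fan is unimodular, and the rays are generated by the orders of vanishing along the boundary divisors. Let $Y\subset\overline M_{0,L}$ be smooth of dimension $k$ and transverse to all strata. Then $\operatorname{trop}(Y\cap M_{0,L})$ is the sum of the $k$-dimensional cones, each weighted by the intersection number of $Y$ with the corresponding stratum [MS, §§6.4, 6.5, 6.7].

By (T1), $b_v$ has a concrete description. Let $Z,Z'$ be generic translates of $\gamma,\gamma'$, and write $Z^-=Z\boxplus[\![-v]\!]$. The three rays defining $G_v$ give
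$$b_v(\gamma,\gamma')=\text{recession fan of }\ Z^-\!\cdot Z'+Z\cdot Z'^--(Z\cdot Z')^-,\tag{2}$$
where all intersections are transverse.

## 3. The invariants

Let $L$ be a finite set with $|L|\ge3$. Let $(v_a)_{a\in L}$ be vectors in $N$ with sum zero; some may be zero. From now until §7, $v_S$ denotes $\sum_{a\in S}v_a$.

A *split* $e=S|S'$ is an unordered partition of $L$ into two nonempty sets. We attach two objects to it.

* The class $\delta_e\in A^1(\overline M_{0,L})$ is the boundary divisor of $e$ if both parts have at least two elements. It is $-\psi_a$ if one part is $\{a\}$.
* The vector $w_e\in N^L/N$ has entry $v_S$ at the places in $S$ and $0$ elsewhere. Here $N$ is embedded diagonally. Since $v_{S'}=-v_S$, it does not depend on which part is called $S$.

With the product $\boxplus$ on weighted fans, put
$$\mathcal K_L=\prod_e\big(1+\delta_e[\![w_e]\!]\big).$$
For $\beta\in A_k(\overline M_{0,L})_{\mathbb Q}$, let $\overline K_\beta=\int_\beta\mathcal K_L$. This is a weighted fan of dimension $k$ in $N_{\mathbb R}^L/N_{\mathbb R}$. Let $K_\beta$ be its preimage in $N_{\mathbb R}^L$. For nonempty $I\subset L$, let $K^I_\beta$ be the push-forward of $K_\beta$ to $N_{\mathbb R}^I$.

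Suppose that $v_i=0$ for all $i\in I$. Let $\mathcal M\cong M_{0,L}\times T$ be the space of $L$-marked rational curves with contact orders $(v_a)$. Given classes $\gamma_i\in A^*(X)_{\mathbb Q}$ for $i\in I$, choose a smooth projective compactification $\overline{\mathcal M}$ on which the forgetful map $\mathrm{ft}$ to $\overline M_{0,L}$ and the evaluations $\mathrm{ev}_i$ to $X$ are morphisms. The next lemma is a form of the usual correspondence theorem.

**Lemma 1.** *In this situation $K_\beta^I$ is a tropical cycle, and*
$$\int K^I_\beta\cdot\prod_{i\in I}p_i^*\gamma_i=\int_{\overline{\mathcal M}}\mathrm{ft}^*\beta\cdot\prod_{i\in I}\mathrm{ev}_i^*\gamma_i .$$

*Proof.* The Chow ring of $\overline M_{0,L}$ is generated by divisors [Ke]. By linearity we may therefore assume that $\beta=[Y]$ for a general complete intersection $Y$ of very ample divisors. By Bertini's theorem, $Y$ is transverse to all strata, and $\mathrm{ft}^*\beta$ is the class of the closure of $Y^\circ\times T$, where $Y^\circ=Y\cap M_{0,L}$.

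The map $\mathrm{ev}:\mathcal M\to T^I$ is given by units. Up to a translation, it is thus the restriction of a homomorphism of tori. The tropicalization of this homomorphism maps the factor $N$ isomorphically onto the diagonal.

Along the boundary divisor $e=S|S'$, the points of $S$ collide to first order while the other points stay apart. For fixed $c$, the value $f(x_i)=c\prod_{a\ne i}(x_i-x_a)^{v_a}$ has order $v_S$ if $i\in S$, and order $0$ otherwise. So, modulo the diagonal, the ray generator of $e$ maps to the projection of $w_e$.

A split with a part $\{a\}$ contributes nothing to $K_\beta^I$. Indeed, either $a\notin I$ or $v_a=0$, so $w_e$ projects to $0$.

Hence (T4) gives $K^I_\beta=\mathrm{ev}_*\operatorname{trop}(Y^\circ\times T)$, which is a cycle. The formula follows from (T3) and (T2). ∎

**Doubling.** Now let the $v_a$ be arbitrary. Add a second label $\hat a$, with vector $0$, for each $a\in L$. Let
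$$\iota:\overline M_{0,L}\to\overline M_{0,L\sqcup\hat L}$$
attach at each mark $a$ a three-pointed component carrying $a$ and $\hat a$. For every split $S|S'$ of $L$,
$$\iota^*\delta_{S\cup\hat S\,|\,S'\cup\hat S'}=\delta_{S|S'} .$$
For $S=\{a\}$ this is the self-intersection formula. Every other boundary divisor separates some $a$ from $\hat a$, so it misses the image of $\iota$. All $\psi$-classes pull back to zero. Therefore
$$K_\beta=K^{\hat L}_{\iota_*\beta}.\tag{3}$$
By Lemma 1, $K_\beta$ is always a tropical cycle.

For $\alpha_a=\gamma_az^{v_a}$ we can now define
$$\langle\alpha_L\rangle_\beta=\int K_\beta\cdot\prod_{a\in L}p_a^*\gamma_a .$$
We set this equal to $0$ if $\sum v_a\ne0$, and extend multilinearly. We omit $\beta$ when it is the fundamental class. If $\gamma_a=1$ for $a\notin I$ and $v_i=0$ for $i\in I$, the projection formula shows that $\langle\alpha_L\rangle_\beta$ is the integral in Lemma 1.

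Extend $\int$ to $\mathcal F$ by setting $\int\gamma z^v=0$ for $v\ne0$. The pairing $\int\alpha\alpha'$ is nondegenerate, by Poincaré duality on each $X$.

For $L=\{0,\dots,k\}$ and $v_0=-(v_1+\dots+v_k)$, put
$$M_\beta(\alpha_1,\dots,\alpha_k)=p_{0*}\Big(K_\beta\cdot\prod_{i=1}^kp_i^*\gamma_i\Big)\,z^{v_1+\dots+v_k}.$$
By the projection formula,
$$\langle\alpha_0,\dots,\alpha_k\rangle_\beta=\int\alpha_0\,M_\beta(\alpha_1,\dots,\alpha_k).$$
The output has codimension
$$\sum_{i=1}^k\operatorname{codim}\gamma_i-\dim\beta .\tag{4}$$

Let $h_\lambda$ be the pull-back of a point under $\overline M_{0,L}\to\overline M_{0,\lambda}$. We define $M_\Lambda=M_\beta$ for $\beta=\prod_{\lambda\in\Lambda}h_\lambda$.

Two cases can be read off from the definition. If $|L|=3$, then $K$ is the small diagonal, so
$$M(\alpha_1,\alpha_2)=\alpha_1\alpha_2.\tag{5}$$

Next take the inputs $(z^v,\gamma,\gamma')$. Represent each split by its part $S\subset\{1,2,3\}$. Normalize coordinate $0$ to be zero, and drop coordinate $1$, which carries no condition. Only $S=\{1,2\},\{1,3\},\{1,2,3\}$ can give nonzero vectors. These vectors are $(v,0),(0,v),(v,v)$, and the corresponding classes $\delta_e$ have degrees $1,1,-1$. Hence
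$$M(z^v,\gamma,\gamma')=b_v(\gamma,\gamma')\,z^v.\tag{6}$$

## 4. The splitting, unit and divisor equations

Let $L=A\sqcup B$ with $|A|,|B|\ge2$. Let $\xi:\overline M_{0,A\sqcup\{*\}}\times\overline M_{0,B\sqcup\{\bullet\}}\to\overline M_{0,L}$ be the gluing map.

**Proposition 2 (splitting).** *For $\beta=\xi_*(\beta_A\times\beta_B)$,*
$$\langle\alpha_L\rangle_\beta=\int M_{\beta_A}(\alpha_A)\,M_{\beta_B}(\alpha_B)=\big\langle M_{\beta_A}(\alpha_A),\alpha_B\big\rangle_{\beta_B}.$$

*Proof.* We may assume $\alpha_a=\gamma_az^{v_a}$ with $\sum v_a=0$. Give $*$ the vector $-v_A$ and $\bullet$ the vector $-v_B$. Identify $N^{A\sqcup\{*\}}/N$ with $N^A$ by making the coordinate $*$ zero, and do the same for $B$. Let $j:N^A\times N^B\to N^L/N$ be the quotient map.

We compute $\xi^*\mathcal K_L$ factor by factor.

* If no part of $e$ is contained in $A$ or in $B$, then $\xi^*\delta_e=0$.
* If $e$ has a part $S\subsetneq A$, its factor pulls back to the image under $j_*$ of the factor of $\mathcal K_{A\sqcup\{*\}}$ with part $S$. The same holds for $B$.
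* If $e=A|B$, then $\xi^*\delta_e=-\psi_*-\psi_\bullet=\delta_{A|*}+\delta_{B|\bullet}$. Moreover $j(w_{A|*})=j(w_{B|\bullet})=w_e$. By (1), this factor pulls back to the product of the images of the two remaining factors.

Therefore
$$\overline K_\beta=j_*(\overline K_{\beta_A}\times\overline K_{\beta_B}).\tag{7}$$

Now work in $N_{\mathbb R}^A\times N_{\mathbb R}\times N_{\mathbb R}^B$, with coordinates $(u_A,u,u_B)$. In the coordinates $(u_A-u,\,u,\,u_B-u)$, the intersection product of $K_{\beta_A}\times N_{\mathbb R}^B$ and $N_{\mathbb R}^A\times K_{\beta_B}$ is $\overline K_{\beta_A}\times N_{\mathbb R}\times\overline K_{\beta_B}$. By (7), its push-forward under $(u_A,u,u_B)\mapsto(u_A,u_B)$ is $K_\beta$.

Put $C_A=K_{\beta_A}\cdot\prod_{a\in A}p_a^*\gamma_a$, and define $C_B$ likewise. The projection formula gives
$$\langle\alpha_L\rangle_\beta=\int(C_A\times N_{\mathbb R}^B)\cdot(N_{\mathbb R}^A\times C_B).$$
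Push forward first along $N_{\mathbb R}^B$ and then along $N_{\mathbb R}^A$. The result is the intersection number of the projections of $C_A$ and $C_B$ to the middle factor. This is the first equality. The second is the defining property of $M_{\beta_B}$. ∎

By nondegeneracy of the pairing, the operation attached to a boundary stratum is the composite of the operations $M$ along its dual tree, rooted at $0$.

**Proposition 3 (unit).** *For $|L|\ge3$ we have $\langle\alpha_L,1\rangle=0$.*

*Proof.* Call the new label $o$, and let $\pi$ forget it. The split $\{o\}|L$ has vector $0$. The other splits come in pairs $S\cup\{o\}\,|\,S'$ and $S\,|\,S'\cup\{o\}$, one pair for each split $e=S|S'$ of $L$.

Both vectors of a pair project to $w_e$, and the two classes add up to $\pi^*\delta_e$. For $S=\{a\}$, the latter statement is the usual comparison formula for $\psi_a$. By (1), $\mathcal K_{L\sqcup\{o\}}$ projects to $\pi^*\mathcal K_L$. Its integral over $\overline M_{0,L\sqcup\{o\}}$ is zero. ∎

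In particular $b_v(H,1)=0$, by (6). Clearly also $b_0=0$. Thus
$$Dz^v=\varphi(v)z^v,\qquad D\gamma=0\quad(\gamma\in R).\tag{8}$$

**Proposition 4 (divisor equation).** *For $|L|\ge3$,*
$$\langle\alpha_L,H\rangle=\sum_{a\in L}\langle D\alpha_a,\alpha_{L\setminus\{a\}}\rangle .\tag{9}$$
*The operator $D$ is skew-adjoint. For $j\ge2$,*
$$M(\alpha_1,\dots,\alpha_j,H)=\nabla M(\alpha_1,\dots,\alpha_j).\tag{10}$$

*Proof.* Let $\alpha_a=\gamma_az^{v_a}$ with $\sum v_a=0$. Use the labels $L\sqcup\hat L\sqcup\{o\}$. Insert $z^{v_a}$ at $a$, the class $\gamma_a$ at $\hat a$, and $H$ at $o$. Let $\pi$ forget $o$, and let $J$ be the invariant of these insertions against $\pi^*\iota_*[\overline M_{0,L}]$. We compute $J$ in two ways.

By Lemma 1, $J$ is an integral over a compactified space of curves. Choose the compactifications so that forgetting $o$ is a morphism. Its general fibre is the domain $\mathbb P^1$. On this fibre $\mathrm{ev}_o^*H$ has degree $\sum_a\varphi(v_a)$, because the pull-back of the toric divisor $\sum\varphi(n_\rho)X_\rho$ has order $\varphi(v_a)$ at $x_a$. The projection formula, Lemma 1 and (3) give
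$$J=\Big(\sum_a\varphi(v_a)\Big)\langle\alpha_L\rangle .$$

On the other hand, $\pi^*\iota_*[\overline M_{0,L}]$ is the sum of the $|L|+1$ strata obtained by putting $o$ on one of the components. Apply Proposition 2 to each stratum. By (5), an attached component without $o$ has output $\alpha_a$. By (6), an attached component containing $o$ has output $b_{v_a}(H,\gamma_a)z^{v_a}$. Hence
$$J=\langle\alpha_L,H\rangle+\sum_a\big\langle b_{v_a}(H,\gamma_a)z^{v_a},\alpha_{L\setminus\{a\}}\big\rangle .$$
Comparing the two expressions proves (9).

Now apply (9) to the three insertions $\alpha,\alpha',1$. The left side vanishes by Proposition 3, and $D1=0$. So $\int(D\alpha)\alpha'+\int\alpha\,D\alpha'=0$.

Finally, in (9) with $L=\{0,\dots,j\}$, the term $a=0$ equals $-\int\alpha_0\,DM(\alpha_1,\dots,\alpha_j)$. This gives (10). ∎

## 5. Proof of Theorem A

By (4), the element $M_\Lambda(z^{v_1},\dots,z^{v_m},\mathrm{pt},\dots,\mathrm{pt})$ is a multiple of $1$. Pair it with $\mathrm{pt}$. By Lemma 1, the multiple is the degree of the map
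$$\mathcal M\longrightarrow T^n\times\prod_{\lambda\in\Lambda}M_{0,\lambda}.$$
This degree is $\mathcal N(\Delta,n,\Lambda)$. Symmetry of $M$ is clear from the definition. Rule (A1) follows from (5) and (4).

Recall from [Ke] that $h_{\{a,b,c,d\}}$ is the sum of all boundary divisors separating $\{a,b\}$ from $\{c,d\}$. This holds for each of the three pairings of the four labels.

**Rule (A3).** Write $h_\lambda$ in this way. Let $A$ be the part not containing $0$ of one of the divisors that occur. Restrict another class $h_{\lambda'}$ to this divisor.

If $|A\cap\lambda'|=2$, the map to $\overline M_{0,\lambda'}$ is constant, so the restriction is zero. Otherwise the map factors through the component carrying at least three elements of $\lambda'$, with the node replacing a missing fourth element. Proposition 2 now gives (A3).

**Rule (A2).** Add a label $o$ with insertion $H$. Write $h_{\{0,1,2,o\}}$ using the pairings $1o|20$ and $12|o0$. Proposition 2 gives
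$$\sum_{\substack{A\subset[k]\\1\in A,\ 2\notin A}}M\big(M(\alpha_A,H),\alpha_{[k]\setminus A}\big)=\sum_{\{1,2\}\subset A\subset[k]}M\big(M(\alpha_A),\alpha_{[k]\setminus A},H\big).$$
By (5), the term $A=\{1\}$ on the left is $M(H\alpha_1,\alpha_2,\dots,\alpha_k)$. The term $A=[k]$ on the right is $H\,M(\alpha_1,\dots,\alpha_k)$. Applying (10) to all other terms gives (A2).

**Termination.** Rule (A3) lowers the number of cross-ratios, so it suffices to treat $M$. Use induction first on $k$, and then on the total codimension of the inputs $\gamma_iz^{v_i}$.

If $k=2$, or if all codimensions are zero, use (A1). Otherwise we may assume by symmetry that $\gamma_1$ has positive codimension. Since $R$ is generated by $R^1$, we can write $\gamma_1$ as a sum of products $H\gamma'$ and apply (A2). The first term on the right has smaller total codimension. Every operation in the two sums has fewer than $k$ inputs. ∎

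The proof gives slightly more. Boundary strata span $A_*(\overline M_{0,L})$. So (A1), (A2) and Proposition 2 compute the integral in Lemma 1 for every class $\beta$ and all incidence classes $\gamma_i$.

**Example.** Let $r=2$, $v=(1,0)$ and $w=(0,1)$. Write $\mathrm{pt}=HH'$, with $\varphi=\max(u_1,0)$ and $\varphi'=\max(u_2,0)$. Apply (A2) to $M(HH',\mathrm{pt},z^v,z^w)$. The only nonzero term is
$$\nabla M\big(M(H',\mathrm{pt},z^w),z^v\big)=\nabla M(\mathrm{pt}\,z^w,z^v)=\mathrm{pt}\,z^{v+w}.$$
So even the initial value of Kontsevich's formula, one line through two points, is an output of the recursion.

**Example.** Let $r=2$, $m=4$ and $n=2$, and prescribe the cross-ratio of the four ends. The definition gives $M(z^{v_i},z^{v_j},\mathrm{pt})=Z_{ij}z^{v_i+v_j}$, where
$$Z_{ij}=[\![-v_i]\!]+[\![-v_j]\!]-[\![-v_i-v_j]\!].$$
There are $|\det(v,w)|$ curves of degree $(v,w,-v-w)$ through two points. Splitting therefore gives
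$$\mathcal N=|\det(v_1,v_2)|+|\det(v_3,v_4)|+2\int Z_{12}Z_{34}.$$
For bidegree $(1,1)$ on $\mathbb P^1\times\mathbb P^1$, pairing adjacent ends gives $1+1+0$. Pairing opposite ends gives $0+0+2$. The first answer comes entirely from edges of nonzero slope.

## 6. Proof of Theorem B

We organize the recursion so that it only handles matrices of polynomial size. The idea of reconstructing a product from multiplication by generators goes back to [KM, HM].

### Step 1: a small algebra

Let $u_1,\dots,u_g$ be the distinct vectors of $\Delta$. For integer vectors $0\le\mathbf c\le\mathbf d$, put $u(\mathbf c)=\sum c_iu_i$. Consider the four coordinate rays together with the rays through the nonzero vectors $\pm u(\mathbf c)$. Let $R'\subset R$ be spanned by $1$, $\mathrm{pt}$ and the tropical curves supported on these rays.

Then $R'$ is a subring of dimension $O(P)$. It contains the two coordinate axes $H_1,H_2$, and $H_1H_2=\mathrm{pt}$.

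By (2), the curve $b_v(H,H')$ is supported on the rays of $H$, the rays of $H'$ and the ray through $-v$. Also $b_v(H,1)=0$, and $b_v(H,\mathrm{pt})$ is a multiple of $\mathrm{pt}$. So for $H\in R'^1$, the operator $D$ preserves $R'z^{u(\mathbf c)}$. Formula (2) computes its matrix in $P^{O(1)}$ steps. By the induction in §5, $M$ sends inputs in $R'z^{u(\mathbf c_i)}$ with $\sum\mathbf c_i\le\mathbf d$ to $R'z^{u(\sum\mathbf c_i)}$.

Put
$$\mathcal A=R'[t_1,\dots,t_g]/(t_1^{d_1+1},\dots,t_g^{d_g+1}).$$
Let $\gamma t^{\mathbf c}$ stand for $\gamma z^{u(\mathbf c)}$. Then $D$ and $M$ act on $\mathcal A$: the operator $D$ preserves exponents and $M$ adds them. All identities above remain valid. We have $\dim\mathcal A=O(P^2)$ and $n<P$.

### Step 2: a deformed product

Let $\mathcal B$ be a finite-dimensional commutative $\mathbb Q$-algebra, and let $\eta\in\mathcal A\otimes\mathcal B$. With a formal variable $q$, put $\tau=t_1+\dots+t_g+q\eta$. Extend all operations linearly over $\mathcal B[[q]]$. Writing $\tau^{(i)}$ for $i$ inputs equal to $\tau$, define
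$$\Phi(\alpha)=\sum_{i\ge1}\frac{M(\alpha,\tau^{(i)})}{i!},\qquad\alpha*\alpha'=\sum_{i\ge0}\frac{M(\alpha,\alpha',\tau^{(i)})}{i!}.$$
These sums are finite modulo each power of $q$.

The product $*$ is commutative. It has unit $1$ by Proposition 3. It is associative by Proposition 2, applied to the pairings $12|30$ and $23|10$.

**Claim.** The product $*$ modulo $q^p$ can be computed in $(pP\dim\mathcal B)^{O(1)}$ steps.

Let $\theta_i=t_i\,\partial/\partial t_i$. For $\alpha\in\mathcal A$ and $H\in R'^1$ we have
$$\partial_q\Phi(\alpha)=\eta*\alpha,\tag{11}$$
$$t_i*\alpha=\theta_i\Phi(\alpha)-\Phi(\theta_i\alpha)-q\,(\theta_i\eta)*\alpha,\tag{12}$$
$$H*\alpha=H\alpha+\Phi(D\alpha)-D\Phi(\alpha)+\sum_i\varphi(u_i)\,t_i*\alpha+q\,(D\eta)*\alpha.\tag{13}$$
Equation (11) is immediate. Equation (12) holds because $\theta_i$ is a derivation of each operation $M$. Equation (13) follows from (10) and (8).

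First compute $\Phi$ modulo $q$. By (4), only the terms $i\le3$ contribute. So we need $P^{O(1)}$ values of $M$ with at most four inputs. Each takes a bounded number of applications of (A1) and (A2).

Now suppose that $*$ is known modulo $q^\nu$, where $\nu\ge0$. Then (11) gives $\Phi$ modulo $q^{\nu+1}$. Next (12) gives the operators $t_i*$ modulo $q^{\nu+1}$. Then (13) gives the operators $H*$ modulo $q^{\nu+1}$.

Write $t^{*\mathbf c}$ for the $*$-monomial in the $t_i$ with exponent $\mathbf c$. Consider the elements
$$t^{*\mathbf c},\qquad H*t^{*\mathbf c},\qquad H_1*H_2*t^{*\mathbf c},$$
where $0\le\mathbf c\le\mathbf d$ and $H$ runs through a basis of $R'^1$. Modulo $q$, each is the corresponding ordinary monomial plus terms of higher degree in $t$. So they form a basis over $\mathcal B[q]/(q^{\nu+1})$.

By associativity, multiplication by each of these basis elements is a product of operators already known. A change of basis therefore gives $*$ modulo $q^{\nu+1}$. Each round is linear algebra in dimension $O(pP^2\dim\mathcal B)$. This proves the claim.

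### Step 3: operations with more inputs

Let $\mathcal A_s=\mathcal A[s]/(s^{n+1})$. For $j\ge2$ and $\alpha_1,\dots,\alpha_j\in\mathcal A_s$, put
$$\Psi_j(\alpha_1,\dots,\alpha_j)=\sum_{i\ge0}\frac1{i!}M\big(\alpha_1,\dots,\alpha_j,(t_1+\dots+t_g+s\,\mathrm{pt})^{(i)}\big).$$
Apply Step 2 with
$$\mathcal B=\mathbb Q[s,\varepsilon_3,\dots,\varepsilon_j]/(s^{n+1},\varepsilon_3^2,\dots,\varepsilon_j^2),\qquad\eta=s\,\mathrm{pt}+\sum_{i=3}^j\varepsilon_i\alpha_i .$$
Then $\alpha_1*\alpha_2$ is a polynomial in $q$ of degree less than $n+j$. At $q=1$, its coefficient of $\varepsilon_3\cdots\varepsilon_j$ is $\Psi_j(\alpha_1,\dots,\alpha_j)$. So one evaluation of $\Psi_j$ takes $(2^jP)^{O(1)}$ steps.

### Step 4: the cross-ratios

Choose a set of labels $L_0$ containing $0$ and all labels used by $\Lambda$, with $3\le|L_0|\le4l+3$. The class $\prod h_\lambda$ is pulled back from $\overline M_{0,L_0}$. The proof of (A3) writes it there as a sum of strata, in a number of steps depending only on $l$.

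The pull-back of a stratum is the sum of the strata obtained by distributing the other labels among its components in all possible ways. Suppose that these other labels consist of $n'$ interior marks and $d_i'$ ends with vector $u_i$.

Compose the operations $\Psi_j$ along the dual tree of the stratum, rooted at $0$. At the leaves, insert $t_i$ for an end with vector $u_i$, and $\mathrm{pt}$ for an interior mark. By Proposition 2 and the product rule for exponential generating functions, the stratum contributes $n'!\prod_i d_i'!$ times the coefficient of $1\cdot t^{\mathbf d}s^{n'}$ in the result.

The number of evaluations and the arities $j$ are bounded in terms of $l$. This proves Theorem B. ∎

## 7. Proof of Theorem C

Define $V:\mathbb R^m\to N_{\mathbb R}$ by $V(y)=\sum y_jv_j$. Fix a generic point $p=(p_1,\dots,p_n)\in N_{\mathbb R}^n$.

Let $S=(S_1,\dots,S_n)$ be subsets of $[m]$, not necessarily disjoint, with $\sum|S_i|=m$. Consider the map between lattices of equal rank
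$$N\times\prod_i\mathbb Z^{S_i}\to N^n,\qquad(u,y^1,\dots,y^n)\mapsto\big(V(y^i)-u\big)_i .$$
Let $\mu(S)$ be the absolute value of its determinant if $p$ has a real preimage with all $y^i_j\ge0$. Otherwise put $\mu(S)=0$.

### Step 1: the tropical count

Fix the interior marks $a_1,\dots,a_n\in\mathbb C$. Then $\operatorname{Tev}(\Delta)$ is the degree of the map
$$T\times(\mathbb C\setminus\{a_1,\dots,a_n\})^m\to T^n,\qquad(c,x)\mapsto\Big(c\prod_j(a_i-x_j)^{v_j}\Big)_i .$$
The loci where two of the $x_j$ coincide, or where one lies at infinity, have smaller dimension and do not affect the degree.

The $j$-th punctured line tropicalizes to $n+1$ rays of weight one. The generator of the ray at $a_i$ maps to $v_j$ in the $i$-th place. The ray at infinity maps into the diagonal, which is already the image of $\operatorname{trop}T$, so it contributes nothing. By (T3),
$$\operatorname{Tev}(\Delta)=\sum_{S_1\sqcup\dots\sqcup S_n=[m]}\mu(S).\tag{14}$$

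### Step 2: an identity of rational functions

Let $U\subset N_{\mathbb R}\times(\mathbb R^m)^n$ be the subspace defined by the $rn$ equations $V(y^i)=u$. Its dimension is
$$\kappa=nm-m=n(m-r)+r.$$
For $\kappa$ linear forms on $U$, define their determinant by appending these $rn$ equations and taking the determinant on $N\times(\mathbb Z^m)^n$. This fixes a Lebesgue measure on $U^*$.

For a pointed full-dimensional cone $C\subset U$, the integral
$$E_C(x)=\int_{C^\vee}e^{-\xi(x)}\,d\xi$$
defines a rational function on $U$. We use two standard properties; see [Ba].

1. $E_C$ is additive under subdivisions of $C$. Indeed, duality preserves linear relations among indicator functions of cones. The dual of a lower-dimensional cone contains a line, and the exponential valuation vanishes on such cones.
2. Let $Q$ be a nonempty polyhedron in a translate of $U$, with recession cone $C$. Suppose that exactly $\kappa$ defining inequalities are tight at each vertex, with linear parts $\xi_1,\dots,\xi_\kappa$. Then $E_C$ is the sum over the vertices of $|\det(\xi_1,\dots,\xi_\kappa)|/(\xi_1\cdots\xi_\kappa)$. This holds because the normal cones at the vertices subdivide $C^\vee$.

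Take $C=U\cap\{y\ge0\}$. It is the recession cone of
$$Q=\{y\ge0,\ V(y^i)-u=p_i\text{ for all }i\}.$$
This polyhedron is nonempty, since the $v_j$ span and sum to zero. As $p$ is generic, each vertex has exactly $m$ nonzero coordinates $y^i_j$. The supports of the vertices are exactly the tuples $S$ with $\mu(S)\ne0$, and the determinant at such a vertex is $\pm\mu(S)$. Therefore
$$E_C\cdot\prod_{i,j}y^i_j=\sum_S\mu(S)\prod_i\prod_{j\in S_i}y^i_j .\tag{15}$$

On the other hand, $C$ is subdivided into the cones $C_\sigma=C\cap\{u\in\sigma\}$, for $\sigma$ maximal in $\Sigma$. Choose $u_\sigma$ in the interior of $\sigma$. Then $C_\sigma$ is the recession cone of
$$Q_\sigma=C\cap\{u\in u_\sigma+\sigma\}.$$

By the choice of $\Sigma$, no cone generated by fewer than $r$ of the $v_j$ meets the interior of $\sigma$. So at a point of $Q_\sigma$, each $y^i$ has at most $m-r$ zero coordinates. A vertex needs at least $n(m-r)+r$ tight inequalities. It must therefore have $u=u_\sigma$, and each $y^i$ must be supported on a basis $B_i$ with $\sigma\subset\operatorname{cone}(v_{B_i})$.

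Conversely, every such choice of bases gives a vertex. Its determinant is block triangular. Its absolute value is the numerator of $E_\sigma$ times $\prod_i|\det v_{B_i}|$. Hence
$$E_{C_\sigma}\cdot\prod_{i,j}y^i_j=E_\sigma(u)\prod_{i=1}^nW_\sigma(y^i).\tag{16}$$

Sum (16) over $\sigma$ and compare with (15). Then restrict to $y^1=\dots=y^n=t$ and $u=V(t)$. No denominator vanishes identically there, because $V$ is surjective. We obtain
$$\sum_\sigma W_\sigma(t)^nE_\sigma(V(t))=\sum_S\mu(S)\prod_i\prod_{j\in S_i}t_j .$$
The right side is a polynomial. By (14), its coefficient of $t_1\cdots t_m$ is $\operatorname{Tev}(\Delta)$. ∎

For $r=2$, the functions $W_\sigma$ also occur in the tropical mirror symmetry of Losev and Lysov [LL], as the mirror of a point condition.

### The plane blown up at two points

The rays of this surface are $(1,0),(0,1),(1,1),(-1,0),(0,-1)$. Give them the variables $A,B,C,F,G$, in this order. Put $x=A+C-F$ and $y=B+C-G$.

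Suppose that $m_\rho$ ends lie on the ray $\rho$, and that the $j$-th end has contact order $\mu_j$. The sum in Theorem C depends on $t$ only through the five sums $\sum_{j\text{ on }\rho}\mu_jt_j$. So $\operatorname{Tev}(\Delta)$ equals $\prod_\rho m_\rho!\prod_j\mu_j$ times the coefficient of the monomial with exponents $(m_\rho)$ in
$$\frac{(AB+AC+CG)^n}{y(x-y)}+\frac{(AB+BC+CF)^n}{x(y-x)}+\frac{(FG)^n-F^n(B+C)^n-G^n(A+C)^n}{xy}.$$
This determines the numbers left open in [LS] for this surface, for every tangency profile.

For example, let $\Delta$ consist of $(1,0)$, $(0,1)$, $(-5,0)$, $(0,-5)$ and four copies of $(1,1)$. Then $n=5$, and the coefficient of $ABC^4FG$ is $4$. Hence $\operatorname{Tev}(\Delta)=4!\cdot25\cdot4=2400$.
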